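\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\uD}{\underline{D}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{assu}{Assumption}

\title{Sharp and unconditional reverse Poincar\'e inequalities\\ for Poisson functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schulte and Trapp reversed the Poincar\'e inequality for Poisson functionals whose second difference operator is dominated in $L^2$ by the first. We find the best constant in their inequality and in its higher order versions, for every value of the parameter. We then remove the hypothesis: the variance of any square-integrable Poisson functional is at least half of the Poincar\'e bound, once the add-one cost is replaced by the part of it that persists during the lifetime of the added point. The factor one half is optimal. The same quantity controls the concentration function, which gives a Kolmogorov--Rogozin inequality for arbitrary Poisson functionals. We give applications to spatial random graphs and to the intrinsic volumes of random polytopes.

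\medskip\noindent
\textbf{Keywords:} reverse Poincar\'e inequality, Poisson processes, anti-concentration, birth and death dynamics, spatial random graphs, random polytopes\\
\textbf{MSC 2020:} Primary: 60E15, 60G55, Secondary: 60D05
\end{abstract}

\section{Introduction and main results}

It is usually easier to show that a function of a Poisson process has small fluctuations than to show that it has large ones. Yet without a result of the second kind a limit theorem may have a degenerate limit, and error bounds for the normal approximation cannot be evaluated. Schulte and Trapp \cite{ST24} proposed to obtain such results by reversing the Poincar\'e inequality. In this paper we determine the best constant in their inequality, dispense with its hypothesis, and pass from variances to fluctuations in probability.

Fix a $\sigma$-finite measure space $(\X,\mathcal X,\lambda)$ and a Poisson process $\eta$ with intensity measure $\lambda$, viewed as a random element of the space $\mathbf N$ of $\sigma$-finite counting measures. As only distributions matter, we take $\eta$ to be a sum of Dirac measures; see \cite{LP17} for background. A Poisson functional is a random variable $F=F(\eta)$ given by a measurable map $F:\mathbf N\to\R$, and $L^2_\eta$ is the space of the square-integrable ones. The difference operator, or add-one cost, is $D_xF(\nu)=F(\nu+\delta_x)-F(\nu)$. We write $D^k$ for its $k$-th iterate and put
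\[
\mathcal D_k(F)=\E\int (D^k_{x_1,\dots,x_k}F)^2\dd\lambda^k(x_1,\dots,x_k).
\]
The Poincar\'e inequality states that $\Var[F]\le\mathcal D_1(F)$ for $F\in L^2_\eta$. In the opposite direction, \cite[Theorem 1.1]{ST24} says that
\begin{equation}\label{ST}
\mathcal D_2(F)\le\alpha\mathcal D_1(F)<\infty\qquad\Longrightarrow\qquad \Var[F]\ge\frac4{(\alpha+2)^2}\,\mathcal D_1(F).
\end{equation}
Trapp \cite[Theorem 2.3]{T24} extended this to $\mathcal D_{k+1}$ and $\mathcal D_k$, with a constant depending on $\alpha$ and $k$. The larger constant $1/(1+\alpha)$ appears in the work of Bhattacharjee and O'Clarey \cite[Section 2.2]{BO26}, where it is stated for non-negative random fields in place of $DF$. Last and Picker \cite[Theorem 9.2]{LP26} proved an analogue for the Dirichlet--Ferguson process that is sharp on each chaos.

Our first result settles the question of the constant. Let $c_k:[0,\infty)\to(0,1]$ be the piecewise linear interpolation of the values $c_k(n)=n!/(n+k)!$, $n\in\mathbb N_0$. In particular, with $m=\lfloor\alpha\rfloor+1$,
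\[
c_1(\alpha)=\frac{2m-\alpha}{m(m+1)}\ge\frac1{1+\alpha}\ge\frac4{(\alpha+2)^2},
\]
where the first inequality is strict unless $\alpha$ is an integer and the second is strict unless $\alpha=0$.

\begin{theorem}\label{thm:constant}
Let $k\in\mathbb N$, $\alpha\ge0$ and $F\in L^2_\eta$ satisfy $\mathcal D_{k+1}(F)\le\alpha\mathcal D_k(F)$ and $0<\mathcal D_k(F)<\infty$. Then
\[
\Var[F]\ge c_k(\alpha)\,\mathcal D_k(F).
\]
Equality holds if and only if $\mathcal D_{k+1}(F)=\alpha\mathcal D_k(F)$ and $F-\E F$ lies in the sum of the chaoses of orders $k+\lfloor\alpha\rfloor$ and $k+\lceil\alpha\rceil$. If $\lambda\ne0$, such an $F$ exists for all $k$ and $\alpha$.
\end{theorem}

The real limitation of \eqref{ST} is its hypothesis. It asks for an upper bound that involves all point configurations, although a lower bound for the variance ought to follow from the favourable ones alone. To remove it we let the configuration evolve in time. Start from $\eta_0=\eta$, let new points be born according to an independent Poisson process with intensity measure $\mathrm d\lambda(x)\dd t$, and give all points, old and new, independent standard exponential lifetimes. The configurations $\eta_t$, $t\ge0$, of living points form a stationary Markov process. Let $T$ be a further independent standard exponential variable, which we regard as the lifetime of an added point $x$, and let $\T=[0,T]\cap\mathbb Q$. We define the \emph{persistent add-one cost}
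\[
\uD_xF=\max\Big\{0,\ \inf_{t\in\T}D_xF(\eta_t),\ \inf_{t\in\T}\big(-D_xF(\eta_t)\big)\Big\}.
\]
It is the smallest absolute cost that $x$ has during its life, and it is zero if the cost changes sign. Let $E_x$ be the event that there is no change of sign, that is, $D_xF(\eta_t)\ge0$ for all $t\in\T$ or $D_xF(\eta_t)\le0$ for all $t\in\T$. Our main result is the following.

\begin{theorem}\label{thm:main}
Every $F\in L^2_\eta$ satisfies
\begin{equation}\label{main}
\Var[F]\ \ge\ \frac12\,\E\int\1_{E_x}D_xF(\eta_0)D_xF(\eta_T)\dd\lambda(x)\ \ge\ \frac12\,\E\int(\uD_xF)^2\dd\lambda(x).
\end{equation}
In neither of these two lower bounds can $1/2$ be replaced by a larger universal constant.
\end{theorem}

This should be compared with the known identity
\begin{equation}\label{identity}
\Var[F]=\E\int D_xF(\eta_0)D_xF(\eta_T)\dd\lambda(x)
\end{equation}
for $F\in L^2_\eta$ with $\mathcal D_1(F)<\infty$ (see \cite[Theorem 20.2]{LP17}), whose integrand takes both signs. In \cite{BO26} lower bounds are deduced from \eqref{identity} when the positive or the negative part of $DF$ dominates. Theorem \ref{thm:main} shows that, whatever $F$ is, the paths with a change of sign cancel at most half of the contribution of the others. For monotone $F$ with $\mathcal D_1(F)<\infty$ the middle term of \eqref{main} is exactly half of the variance.

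A large variance may be caused by a rare event, so it does not imply that $F$ is spread out; see Chatterjee \cite{C19} for a discussion. The persistent add-one cost also yields this stronger conclusion. For $\ell\in(0,\infty]$ let
\[
\Theta_\ell=\int\E\big[\min\{\uD_xF,\ell\}^2\,\big|\,\eta\big]\dd\lambda(x).
\]

\begin{theorem}\label{thm:KR}
Let $F$ be any Poisson functional, not necessarily integrable. Let $\ell,M\in(0,\infty)$ and $Z=\min\{\Theta_\ell,M\}$. Then every interval $I$ of finite length $|I|$ satisfies
\begin{equation}\label{KR1}
\E[\1\{F\in I\}Z]\le(|I|+2\ell)\sqrt{\E[Z]/2}.
\end{equation}
In particular,
\begin{equation}\label{KR2}
\p(F\in I)\le\frac{|I|+2\ell}{\sqrt{2M}}+\p(\Theta_\ell<M).
\end{equation}
\end{theorem}

For a linear functional $F=\int f\dd\eta$ one has $\Theta_\ell=\int\min\{f^2,\ell^2\}\dd\lambda$, and \eqref{KR2} becomes the classical bound of Kolmogorov--Rogozin type for infinitely divisible laws (see \cite{E68}).

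The dynamics need not be analysed in applications, because each of the following static conditions guarantees persistence.

\begin{prop}\label{prop:criteria}
Let $F$ be a Poisson functional and $\ell\in(0,\infty]$.
\begin{enumerate}
\item[a)] Let $g_x(\nu)\in\R$ and $S_x(\nu)\in\mathcal X$ be such that $g_x(\nu)$ and $\1\{y\in S_x(\nu)\}$ are measurable in $(x,y,\nu)$. Suppose that $D_xF(\nu')/g_x(\nu)\ge1$ whenever $g_x(\nu)\ne0$ and $\nu'$ agrees with $\nu$ on $S_x(\nu)$. Then, with $g_x=g_x(\eta)$ and $S_x=S_x(\eta)$,
\[
\Theta_\ell\ge\int\frac{\min\{|g_x|,\ell\}^2}{1+\lambda(S_x)+\eta(S_x)}\dd\lambda(x)\qquad\text{a.s.}
\]
If $\lambda$ is finite, only finite $\nu$ and $\nu'$ need to be considered.
\item[b)] Let $U\in\mathcal X$ and $\alpha\ge0$. Suppose that $\Lambda=\E\int_U\min\{|D_xF|,\ell\}^2\dd\lambda(x)$ is finite and that
\begin{equation}\label{truncated}
\E\int_U\int\min\{|D^2_{x,y}F|,2\ell\}^2\dd\lambda(y)\dd\lambda(x)\le\alpha\Lambda.
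\end{equation}
Then $\E\int_U\min\{\uD_xF,\ell\}^2\dd\lambda(x)\ge\Lambda/(2+4\alpha)$.
\end{enumerate}
\end{prop}

By a), if $F\in L^2_\eta$ and $S_x$ is any random region such that the points in $S_x$ determine $D_xF$, then
\begin{equation}\label{pathwise}
\frac12\,\E\int\frac{(D_xF)^2}{1+\lambda(S_x)+\eta(S_x)}\dd\lambda(x)\le\Var[F]\le\E\int(D_xF)^2\dd\lambda(x).
\end{equation}
Nothing is assumed about the size of $S_x$, which may be all of $\X$ with probability close to one. By b) with $\ell=\infty$ and $U=\X$, Theorem \ref{thm:main} contains the case $k=1$ of Theorem \ref{thm:constant} up to a factor of at most $8$. With $\ell=1$ we get a version of \eqref{ST} in which neither the hypothesis nor the conclusion involves moments.

\begin{coro}\label{cor}
Let $0<\lambda(U)<\infty$, let \eqref{truncated} hold with $\ell=1$, and put $\beta=\Lambda/((2+4\alpha)\lambda(U))$. Then $\p(F\notin I)\ge\beta/2$ for every interval $I$ with $|I|+2\le\sqrt{\beta\lambda(U)/2}$.
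\end{coro}

We briefly compare these results with other methods. The bound in \cite[Theorem 5.2]{LPS16} needs expected differences to be non-zero, so cancellations have to be excluded. The positivity result of \cite{PY01} requires translation invariance, stabilisation and moment conditions. Closest in spirit to a) is the conditioning argument of \cite{AB93,BFV10,R05}, which also uses favourable configurations only, but needs many regions that do not interact. In a) the regions are random, may overlap and may be of very different sizes. They play the role of certificates in the theory of Boolean functions.

We illustrate the results with two models from \cite{ST24}.

\textbf{Spatial random graphs.} For statistics that are additive over components we obtain an explicit variance bound, valid on every space and for every connection rule.

\textbf{Random polytopes.} We show that the $d$ intrinsic volumes of a Poisson polytope are jointly non-degenerate and bound the concentration functions of their linear combinations.

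Section \ref{sec:constant} contains the proof of Theorem \ref{thm:constant}, Section \ref{sec:main} those of Theorems \ref{thm:main} and \ref{thm:KR}, and Section \ref{sec:criteria} those of the static criteria. The applications follow in Sections \ref{sec:graphs} and \ref{sec:polytopes}.

\section{Proof of Theorem \ref{thm:constant}}\label{sec:constant}

Let $J_n$ be the orthogonal projection of $L^2_\eta$ onto the $n$-th chaos and $a_n(F)=\E[(J_nF)^2]$. By the Fock space representation and the chaos expansion \cite[Chapter 18]{LP17},
\[
a_n(F)=\frac1{n!}\int(\E D^n_{x_1,\dots,x_n}F)^2\dd\lambda^n,\qquad \E[F^2]=\sum_{n\ge0}a_n(F),\qquad\Var[F]=\sum_{n\ge1}a_n(F).
\]
If $F\in L^2_\eta$ and $D^k_{\mathbf x}F\in L^2_\eta$ for $\lambda^k$-a.e.\ $\mathbf x$, Fubini's theorem gives
\begin{equation}\label{shift}
\int a_n(D^k_{\mathbf x}F)\dd\lambda^k(\mathbf x)=\frac{(n+k)!}{n!}a_{n+k}(F),\qquad
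\mathcal D_k(F)=\sum_{n\ge0}\frac{(n+k)!}{n!}a_{n+k}(F).
\end{equation}
These formulas are also the starting point in \cite{ST24,T24}. We combine them with the fact that the order of a chaos is an integer, in the manner of the Dawson--Sankoff inequality \cite{DS67}.

\begin{proof}[Proof of Theorem \ref{thm:constant}]
By \eqref{shift} there is an $\mathbb N_0$-valued random variable $N$ with
\[
\p(N=n)=\frac{(n+k)!}{n!}\frac{a_{n+k}(F)}{\mathcal D_k(F)},\qquad\text{and}\qquad \E N=\frac{\mathcal D_{k+1}(F)}{\mathcal D_k(F)}\le\alpha .
\]
The sequence $c_k(n)=\frac1{(k-1)!}\int_0^1t^n(1-t)^{k-1}\dd t$ is strictly decreasing and strictly convex. Hence the function $c_k$ is strictly decreasing and convex, with a kink at each positive integer. Jensen's inequality yields
\[
\Var[F]\ge\sum_{n\ge0}a_{n+k}(F)=\E[c_k(N)]\,\mathcal D_k(F)\ge c_k(\E N)\,\mathcal D_k(F)\ge c_k(\alpha)\,\mathcal D_k(F).
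\]
All three inequalities are equalities exactly when $a_n(F)=0$ for $1\le n<k$, $\E N=\alpha$ and $N\in\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ a.s. This is the stated condition.

If $0<\lambda(B)<\infty$, every chaos contains a non-zero Charlier polynomial in $\eta(B)$. Formula \eqref{shift} applies to linear combinations of these, and they realise every finitely supported law of $N$. In particular they realise the law on $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$ with mean $\alpha$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:KR}}\label{sec:main}

Both proofs test $DF$ against a random field, as in the variance bounds of Cacoullos \cite{C82}. The point is to construct fields of small energy that always have the sign of $DF$. We obtain them by killing the dynamics.

By Mehler's formula (see \cite[Section 3]{LPS16}), the transition semigroup of $(\eta_t)$ acts on $L^2_\eta$ as $P_t=\sum_{n\ge0}e^{-nt}J_n$. Throughout, $h$ runs through the numbers $1/j!$, $j\in\mathbb N$, and we write $q=e^{-h}$ and $T_h=h\lfloor T/h\rfloor$. For $G,H\in L^2_\eta$ let
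\begin{equation}\label{Qh}
Q_h(G,H)=\frac{\E[G(\eta_0)H(\eta_0)]-q\,\E[G(\eta_0)H(\eta_h)]}{1-q}=\sum_{n\ge0}(1+q+\dots+q^n)\,\E[J_nG\,J_nH].
\end{equation}
This is a scalar product, and we abbreviate $Q_h(G)=Q_h(G,G)$. As $h\downarrow0$,
\begin{equation}\label{Q}
Q_h(G)\uparrow Q(G):=\sum_{n\ge0}(n+1)a_n(G)\le\E[G^2]+\mathcal D_1(G),
\end{equation}
where the inequality follows from \eqref{shift} if $\mathcal D_1(G)<\infty$ and is trivial otherwise. Put $R(G)=\sum_{n\ge0}a_n(G)/(n+1)$. The Cauchy--Schwarz inequality and \eqref{shift} give
\begin{equation}\label{dual}
\E[GH]^2\le R(G)Q(H),\qquad\text{and}\qquad\Var[F]=\int R(D_xF)\dd\lambda(x)\quad\text{for bounded }F.
\end{equation}
Moreover,
\begin{equation}\label{continuity}
\E\big[(G(\eta_T)-G(\eta_{T_h}))^2\big]\le2\sum_{n\ge0}(1-q^n)a_n(G)\to0\qquad\text{as }h\downarrow0.
\end{equation}
The next lemma is a discrete-time form of the standard variational description of the resolvent of a killed reversible process.

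\begin{lemma}\label{lem:killed}
For measurable $A\subseteq\mathbf N$ and a bounded Poisson functional $G$ let
\[
K_h^AG=\E\big[G(\eta_{T_h})\1\{\eta_0,\eta_h,\eta_{2h},\dots,\eta_{T_h}\in A\}\,\big|\,\eta_0\big].
\]
Then $Q_h(H,K_h^AG)=\E[HG]$ for every $H\in L^2_\eta$ that vanishes outside $A$, in particular for $H=K^A_hG$.
\end{lemma}

\begin{proof}
We have $\p(T_h=0)=1-q$, and given $T_h>0$ the variable $T_h-h$ has the law of $T_h$. So the Markov property yields $K_h^AG=\1_A\big((1-q)G+qP_hK_h^AG\big)$. Multiply by $H$ and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Applying \eqref{continuity} to $\arctan D_xF$ shows that $D_xF(\eta_T)$ lies a.s.\ in the closure of $\{D_xF(\eta_t):t\in\T\}$. Hence
\[
\1_{E_x}D_xF(\eta_0)D_xF(\eta_T)\ge(\uD_xF)^2\ge0\qquad\text{a.s.},
\]
which proves the second inequality in \eqref{main}.

For the first one, assume initially that $F$ is bounded. Fix $x$ and put
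\[
G=D_xF,\qquad u^+=K_h^{\{G\ge0\}}G,\qquad u^-=K_h^{\{G\le0\}}G,\qquad u=u^++u^-.
\]
By Lemma \ref{lem:killed},
\[
b_h:=\E[Gu]=Q_h(u^+)+Q_h(u^-)\ge\tfrac12Q_h(u).
\]
Together with \eqref{Qh} and the Cauchy--Schwarz inequality this gives
\[
b_h^2\le Q_h(u)\sum_{n\ge0}\frac{a_n(G)}{1+q+\dots+q^n}\le2b_h\sum_{n\ge0}\frac{a_n(G)}{1+q+\dots+q^n},
\]
so $\limsup_{h\downarrow0}b_h\le2R(G)$ by dominated convergence. On $E_x$ at least one of the two events in the definitions of $u^+$ and $u^-$ occurs, and $G(\eta_0)G(\eta_{T_h})\ge0$ on each of them. Therefore $b_h\ge\E[\1_{E_x}G(\eta_0)G(\eta_{T_h})]$, and \eqref{continuity} leads to
\[
\E[\1_{E_x}D_xF(\eta_0)D_xF(\eta_T)]\le2R(D_xF).
\]
Integrating over $x$ and using \eqref{dual} proves the claim for bounded $F$.

In general let $F_n=\max\{-n,\min\{F,n\}\}$, so that $\Var[F_n]\le\Var[F]$. At every configuration, $D_xF_n$ lies between $0$ and $D_xF$ and converges to $D_xF$. In particular the event $E_x$ for $F$ is contained in that for $F_n$. As the integrands are non-negative, we obtain
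\[
\E\int\1_{E_x}D_xF_n(\eta_0)D_xF_n(\eta_T)\dd\lambda(x)\le2\Var[F],
\]
and Fatou's lemma completes the proof of \eqref{main}.

For optimality let $\lambda(B)=m<\infty$ and $F=(-1)^{\eta(B)}$, so that $\Var[F]\le1$. Given $\eta$, there is no birth or death in $B$ up to time $T$ with probability $1/(1+m+\eta(B))$, and then $\uD_xF=2$ for $x\in B$. By Jensen's inequality $\E\int(\uD_xF)^2\dd\lambda(x)\ge4m/(1+2m)$, which tends to $2$ as $m\to\infty$.
\end{proof}

For Theorem \ref{thm:KR} we split the add-one cost into levels. Given $U\in\mathcal X$ and $\ell\in(0,\infty]$, let $\mu$ be the measure $2|r|\dd r\dd\lambda(x)$ on the set of pairs $z=(x,r)$ with $x\in U$ and $0<|r|<\ell$. Define
\[
A_z=\{\nu\in\mathbf N:D_xF(\nu)/r\ge1\},\qquad v_z=\p(\eta_t\in A_z\text{ for all }t\in\T\mid\eta).
\]
By a monotone class argument we can choose $v_z(\nu)\in[0,1]$ measurable in $(z,\nu)$, and we may assume that it vanishes for $\nu\notin A_z$. Integrating first over $r$ gives
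\begin{equation}\label{layers}
\int v_z\dd\mu(z)=\int_U\E\big[\min\{\uD_xF,\ell\}^2\,\big|\,\eta\big]\dd\lambda(x)\qquad\text{a.s.}
\end{equation}
The following lemma cuts the total mass of this field down to $M$ while keeping control of its energy. The cut-off is the usual metric projection onto an $L^1$-ball.

\begin{lemma}\label{lem:cut}
Let $\lambda(U)<\infty$ and $\ell,M\in(0,\infty)$, and put $Z_U=\min\{\int v_z\dd\mu(z),M\}$. There is a jointly measurable field $u$ with $0\le u_z\le v_z$,
\[
\int u_z\dd\mu(z)=Z_U\qquad\text{and}\qquad\int Q_h(u_z)\dd\mu(z)\le\E Z_U\quad\text{for all }h.
\]
\end{lemma}

\begin{proof}
Let $\theta(\nu)$ be the smallest $\theta\ge0$ with $\int(v_z(\nu)-\theta)_+\dd\mu(z)\le M$, and let $u_z=(v_z-\theta)_+$. Since $\mu$ is finite, the integral is continuous in $\theta$. Thus $\int u_z\dd\mu(z)=Z_U$, and this equals $M$ if $\theta>0$. As $v_z-u_z=\min\{v_z,\theta\}$, all $\nu,\nu'\in\mathbf N$ satisfy
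\[
\int(v_z-u_z)(\nu)\,u_z(\nu')\dd\mu(z)\le\theta(\nu)M=\int(v_z-u_z)(\nu)\,u_z(\nu)\dd\mu(z).
\]
Taking $\nu=\eta_0$ and $\nu'=\eta_h$, we get $\int Q_h(v_z-u_z,u_z)\dd\mu(z)\ge0$.

Next, distinguish the cases $T<h$ and $T\ge h$ in the definition of $v_z$, and drop the constraints at times before $h$. Since $h$ is rational and $T$ is memoryless, the Markov property gives $v_z\le1-q+qP_hv_z$ a.s. Because $u_z\ge0$, it follows that $Q_h(u_z,v_z)\le\E u_z$. Altogether,
\[
\int Q_h(u_z)\dd\mu(z)\le\int Q_h(u_z,v_z)\dd\mu(z)\le\E Z_U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KR}]
Let $\lambda(U)<\infty$ and take $u$ from Lemma \ref{lem:cut}. For $x\in U$ put
\[
w_x^\pm=\Big(\int_0^\ell u_{(x,\pm r)}^2\,2r\dd r\Big)^{1/2},\qquad w_x=w_x^+-w_x^-.
\]
The Cauchy--Schwarz inequality gives $w_x^\pm(\eta_0)w_x^\pm(\eta_h)\ge\int_0^\ell u_{(x,\pm r)}(\eta_0)u_{(x,\pm r)}(\eta_h)\,2r\dd r$, and so $Q_h(w_x^\pm)\le\int_0^\ell Q_h(u_{(x,\pm r)})\,2r\dd r$. Using $Q_h(w_x)\le2Q_h(w_x^+)+2Q_h(w_x^-)$, Lemma \ref{lem:cut} and monotone convergence, we obtain
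\begin{equation}\label{energy}
\int_UQ(w_x)\dd\lambda(x)\le2\,\E Z_U.
\end{equation}

Let $\widetilde F$ be the point nearest to $F$ in the closed $\ell$-neighbourhood of $I$. Then $\Var[\widetilde F]\le(|I|+2\ell)^2/4$, and $D_x\widetilde F$ lies between $0$ and $D_xF$. On $\{F\in I\}$ we have $|D_x\widetilde F|\ge\min\{|D_xF|,\ell\}$. Now $u_{(x,r)}$ vanishes unless $r$ lies between $0$ and $D_xF$. Hence $w_xD_x\widetilde F\ge0$ everywhere, and on $\{F\in I\}$ the Cauchy--Schwarz inequality yields
\[
\int_{-\ell}^\ell u_{(x,r)}\,2|r|\dd r\le|w_x|\min\{|D_xF|,\ell\}\le w_xD_x\widetilde F.
\]
With \eqref{dual} and \eqref{energy} we conclude that
\[
\E[\1\{F\in I\}Z_U]\le\int_U\E[w_xD_x\widetilde F]\dd\lambda(x)\le\sqrt{2\,\E[Z_U]\Var[\widetilde F]}\le(|I|+2\ell)\sqrt{\E[Z_U]/2}.
\]
By \eqref{layers}, $Z_U\uparrow Z$ a.s.\ as $U\uparrow\X$, which proves \eqref{KR1}. Since $M\1\{\Theta_\ell\ge M\}\le Z\le M$, \eqref{KR2} follows.
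\end{proof}

\begin{rema}
Three examples show the scope of Theorem \ref{thm:main}. Let $N=\eta(B)$ with $\lambda(B)=m\to\infty$.
\begin{enumerate}
\item[a)] For $F=\1\{N\ge m\}$, $\mathcal D_1(F)$ is of order $m^{1/2}$ and $\mathcal D_2(F)$ of order $m^{3/2}$. Even with the best constant, \eqref{ST} gives only the order $m^{-1/2}$, while the middle term of \eqref{main} tends to $1/8$.
\item[b)] Persistence cannot be replaced by a pathwise condition on second differences. Let $F\in\{0,1,2,3\}$ be the remainder of $N$ modulo $4$. On the event $\{F=1\}$, whose probability tends to $1/4$, we have $D_xF=1$ for all $x\in B$, and this remains true after adding or deleting any single point. Nevertheless the variance stays bounded.
\item[c)] The bounds in \eqref{main} are not always of the order of the variance. For $F=N+(-1)^N$ every birth or death in $B$ changes the sign of $D_xF$, $x\in B$. So the bounds stay bounded, whereas $\Var[F]\sim m$.
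\end{enumerate}
\end{rema}

\begin{rema}
The proof of \eqref{main} also reverses the Efron--Stein inequality for a function $F$ of independent variables $X_1,\dots,X_n$. Let the dynamics resample each variable at rate one, and let the $J_j$ be the Hoeffding projections. For $x=(i,a,b)$ let $D_xF$ be the difference between the values of $F$ with $X_i$ set to $a$ and to $b$, and let $\lambda=\frac12\sum_i\delta_i\otimes\p_{X_i}\otimes\p_{X_i}$. Then Mehler's formula and \eqref{dual} hold, and the argument is unchanged.
\end{rema}

\section{Proofs of Proposition \ref{prop:criteria} and Corollary \ref{cor}}\label{sec:criteria}

\begin{proof}[Proof of Proposition \ref{prop:criteria}]
a) Given $\eta$, the time of the first birth or death in $S_x$ is exponential with rate $\lambda(S_x)+\eta(S_x)$. It exceeds $T$ with probability $1/(1+\lambda(S_x)+\eta(S_x))$, which we read as zero for an infinite rate. On that event $\eta_t$ agrees with $\eta$ on $S_x$ for all $t\le T$, so $\uD_xF\ge|g_x|$.

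b) We use the notation of \eqref{layers}. Let $H_x=\max\{-\ell,\min\{D_xF,\ell\}\}$, so that $|D_yH_x|\le\min\{|D^2_{x,y}F|,2\ell\}$. Write $\log^+t=\log\max\{t,1\}$ for $t\in\R$, and put $\phi_z=\log^+(H_x/r)$ for $z=(x,r)$. This functional vanishes outside $A_z$ and belongs to $L^2_\eta$ for $\mu$-a.e.\ $z$. For $\kappa>0$, Lemma \ref{lem:killed} gives
\[
0\le Q_h(\kappa\phi_z-K_h^{A_z}1)=\kappa^2Q_h(\phi_z)-2\kappa\,\E\phi_z+\E K_h^{A_z}1.
\]
The grids $h\mathbb N_0$ increase to the non-negative rationals, so $\E K_h^{A_z}1\downarrow\E v_z$. Thus
\begin{equation}\label{torsion}
\E v_z\ge2\kappa\,\E\phi_z-\kappa^2Q(\phi_z).
\end{equation}
For $a\ge0$ one computes
\[
\int_0^\infty\log^+(a/r)\,2r\dd r=\int_0^\infty\big(\log^+(a/r)\big)^2\,2r\dd r=\frac{a^2}2.
\]
For $0\le a\le b$ and $r>0$ we have $\log^+(b/r)-\log^+(a/r)=\int_a^bt^{-1}\1\{r<t\}\dd t$. Each function $r\mapsto t^{-1}\1\{r<t\}$ has norm one in $L^2((0,\infty),2r\dd r)$, so by Minkowski's inequality the difference has norm at most $b-a$. Treating positive and negative parts separately, we get for all $a,b\in\R$
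\[
\int_\R\big(\log^+(b/r)-\log^+(a/r)\big)^2\,2|r|\dd r\le(b_+-a_+)^2+(b_--a_-)^2\le(b-a)^2.
\]
These formulas, \eqref{Q} and \eqref{truncated} show that $\int\E\phi_z\dd\mu(z)=\Lambda/2$ and $\int Q(\phi_z)\dd\mu(z)\le(\frac12+\alpha)\Lambda$. Integrating \eqref{torsion} with $\kappa=1/(1+2\alpha)$ yields $\int\E v_z\dd\mu(z)\ge\Lambda/(2+4\alpha)$, which by \eqref{layers} is the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:KR} with $\ell=1$ and $M=\lambda(U)$. The contribution of $U$ to $\Theta_1$ is at most $M$ and hence at most $Z$. So $\E Z\ge\beta M$ by Proposition \ref{prop:criteria} b). Now \eqref{KR1} gives $\E[\1\{F\in I\}Z]\le\E[Z]/2$, and therefore $M\p(F\notin I)\ge\E[Z]/2\ge\beta M/2$.
\end{proof}

\section{Spatial random graphs}\label{sec:graphs}

Degree and component counts of Euclidean random geometric graphs are treated in \cite[Section 3.1]{ST24}. These statistics are sums over components, and for all such sums Theorem \ref{thm:main} gives a bound that does not depend on the geometry.

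Let $\lambda$ be finite and let $\sim$ be a measurable symmetric relation on $\X$. Join two points $x,y$ of $\eta$ if $x\sim y$, and put $m(x)=\lambda(\{y:y\sim x\})$. For a measurable function $\varphi$ on finite configurations let $F=\sum_C\varphi(C)$, where $C$ runs through the components of the graph.

\begin{theorem}
If $F\in L^2_\eta$, then
\[
\Var[F]\ge\frac12\int\varphi(\delta_x)^2\,\frac{e^{-m(x)}}{1+m(x)}\dd\lambda(x).
\]
\end{theorem}

\begin{proof}
Let $S_x=\{y:y\sim x\}$. If $\nu(S_x)=0$, the added point $x$ is isolated and $D_xF(\nu)=\varphi(\delta_x)$. Use Theorem \ref{thm:main} and Proposition \ref{prop:criteria} a) with $\ell=\infty$ and $g_x(\nu)=\varphi(\delta_x)\1\{\nu(S_x)=0\}$.
\end{proof}

The values of $\varphi$ on larger components play no role, whereas they enter the constant $\alpha$ in \eqref{ST}. The bound is attained up to an absolute constant: for the complete graph, $\varphi=1$ and $\lambda(\X)=m$, the variance is $e^{-m}(1-e^{-m})$ and the bound is $\frac12e^{-m}m/(1+m)$.

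\section{Random polytopes}\label{sec:polytopes}

Let $K\subset\R^d$, $d\ge2$, be a convex body and let $\eta_s$ be a homogeneous Poisson process of intensity $s$ on $K$. Lower variance bounds for the volume and for single intrinsic volumes $V_j$ of random polytopes go back to \cite{R05} and \cite{BFV10}, and variance asymptotics in the ball to \cite{CSY13}. Linear combinations of intrinsic volumes with positive coefficients were studied in \cite{G21}. Arbitrary signs are covered in \cite[Theorem 4.1]{ST24} for volume and surface area in the ball. We treat all intrinsic volumes. Since no upper estimates are needed, only a part of the boundary has to be regular.

\begin{assu}\label{assu}
There are $\rho_1,\rho_2>0$ and a set $B\subseteq\partial K$ of positive $(d-1)$-dimensional Hausdorff measure such that each $y\in B$ lies on the boundary of a ball of radius $\rho_1$ contained in $K$ and on the boundary of a ball of radius $\rho_2$ containing $K$.
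\end{assu}

This holds for all bodies with a $C^2$-boundary of positive curvature, but also, for instance, for a half-ball.

\begin{theorem}\label{thm:polytopes}
Let Assumption \ref{assu} hold, let $(\alpha_1,\dots,\alpha_d)\ne0$ and put $F_s=s\sum_{j=1}^d\alpha_jV_j(\mathrm{conv}\,\eta_s)$. There are $c,C>0$ such that, for all sufficiently large $s$ and all intervals $I$,
\[
\Var[F_s]\ge c\,s^{\frac{d-1}{d+1}}\qquad\text{and}\qquad\p(F_s\in I)\le C(1+|I|)\,s^{-\frac{d-1}{2(d+1)}}.
\]
In particular, every limit point of the covariance matrices of $s^{\frac{d+3}{2(d+1)}}(V_j(\mathrm{conv}\,\eta_s))_{j=1}^d$ is positive definite.
\end{theorem}

As in \cite{R05,BFV10,ST24}, we place a small simplex on a facet. By the next lemma, the intrinsic volumes react with different orders when this simplex is flat. We write $\asymp$ for equality up to positive constant factors.

\begin{lemma}\label{lem:pyramid}
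Let $r>0$ and $\tau\in(0,1]$, and let $\Delta$ be a pyramid with convex base $\Sigma$ and height $\tau r$. Suppose that $\Sigma$ lies between the $(d-1)$-dimensional balls of radii $r/(2d)$ and $2r$ around the foot of the apex. Then $V_j(\Delta)-V_j(\Sigma)\asymp r^j\tau^{d-j+1}$ for $j\in\{1,\dots,d\}$, with constants depending only on $d$.
\end{lemma}

\begin{proof}
We may assume that $r=1$, $\Sigma\subset e_d^\perp$ and the apex is $\tau e_d$. The case $j=d$ is clear. For $j<d$, Kubota's formula shows that the difference is a constant multiple of the expected $j$-volume of $(\Delta|L)\setminus(\Sigma|L)$, where $|L$ denotes projection onto a uniform random $j$-dimensional subspace $L$. Write $e_d|L=n\cos\vartheta$ with a unit vector $n\in L$, and $n=e_d\cos\vartheta+e\sin\vartheta$ with a unit vector $e\in e_d^\perp$. Then $e|L=n\sin\vartheta$, $L\cap n^\perp\subset e_d^\perp$, and $|\langle\cdot,n\rangle|\le2\sin\vartheta$ on $\Sigma$.

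If $\tan\vartheta\ge2d\tau$, the apex projects into $\Sigma|L$ and the volume is zero. Otherwise $|\langle\cdot,n\rangle|\le4d\tau$ on $\Delta$, so the volume is $O(\tau)$. If $\tan\vartheta\le\tau/4$, the part of $\Delta|L$ where $\langle\cdot,n\rangle>\frac\tau2\cos\vartheta$ misses $\Sigma|L$. This part contains the interior of a cone of height $\frac\tau2\cos\vartheta$ over a $(j-1)$-dimensional ball of radius $1/(4d)$, so the volume is at least of order $\tau$. Finally, $\sin^2\vartheta$ is beta distributed with parameters $(d-j)/2$ and $j/2$, whence $\p(\tan\vartheta\le t)\asymp t^{d-j}$ for $0<t\le2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytopes}]
Let $r=s^{-1/(d+1)}$ and $y\in B$. Below, $c$ and $C$ are positive constants independent of $s$ and $y$. Move $y$ to the origin so that the outer normal is $e_d$, put $b=1+4/\rho_1$, and let the scaled coordinates $z=(z',z_d)\in\R^{d-1}\times\R$ stand for the point $(rz',r^2(z_d-b))$. In these coordinates $\eta_s$ has intensity one, and Assumption \ref{assu} gives, for large $s$,
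\[
\{\|z'\|\le2,\ |z_d|\le1\}\subseteq K\subseteq\{\|z'\|^2\le2\rho_2(b-z_d)\}.
\]
Hence the cap $S^y=K\cap\{z_d\ge-1\}$ has intensity measure at most $C$, and its original diameter is at most $Cr$.

In scaled coordinates let $p_0=-e_d/2$, and let $p_1,\dots,p_d$ be the vertices of a regular simplex inscribed in the unit sphere of $\{z_d=0\}$. We choose first $\gamma>0$ and then $\varepsilon>0$ small, independently of $s$ and $y$. Let $U^y$ be the $\varepsilon$-ball around $\gamma e_d$. Let $A^y$ be the set of finite configurations in $K$ that have exactly one point in the $\varepsilon$-ball around each of $p_0,\dots,p_d$ and no further point in $S^y$. Then $\lambda(U^y)\ge c$ and $\p(\eta_s\in A^y)\ge c$.

Take $\nu\in A^y$ and $x\in U^y$. Let $\Sigma$ be the simplex spanned by the points of $\nu$ near $p_1,\dots,p_d$, and let $\Delta=\mathrm{conv}(\Sigma\cup\{x\})$ and $P=\mathrm{conv}\,\nu$. The facet hyperplanes of $\Delta$ are graphs of affine functions of $z'$ with coefficients $O(\gamma)$. All other points of $\nu$ satisfy $z_d\le-1/4$ and thus $\|z'\|\le C_0|z_d|$, with $C_0$ depending only on $\rho_1$ and $\rho_2$. For small $\gamma$ they therefore lie below all these hyperplanes. So $P$ lies below the hyperplane of $\Sigma$ and inside the cone with apex $x$ spanned by $\Sigma$. It follows that $P\cap\Delta=\Sigma$ and $\mathrm{conv}(P\cup\{x\})=P\cup\Delta$.

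In the original coordinates, $\Delta$ satisfies the assumptions of Lemma \ref{lem:pyramid} with $\gamma r/2\le\tau\le2\gamma r$ if $\varepsilon$ is small and $s$ is large. The additivity of the intrinsic volumes gives
\[
s\big(V_j(P\cup\Delta)-V_j(P)\big)=s\big(V_j(\Delta)-V_j(\Sigma)\big)\asymp sr^j(\gamma r)^{d-j+1}=\gamma^{d-j+1},
\]
with constants depending only on $d$. We may assume that the non-zero coefficient $\alpha_j$ with the largest index is positive. For small $\gamma$ its term dominates, so $D_xF_s(\nu)\ge c$ for all $\nu\in A^y$ and $x\in U^y$.

Since $B$ has positive Hausdorff measure, a maximal $3Cr$-separated subset $\{y_1,\dots,y_n\}$ of $B$ has $n\ge cr^{-(d-1)}=cs^{(d-1)/(d+1)}$ elements, and the caps $S^{y_i}$ are disjoint. Apply Proposition \ref{prop:criteria} a) with $S_x=S^{y_i}$ and $g_x=c\1_{A^{y_i}}$ for $x\in U^{y_i}$, and with $g_x=0$ for all other $x$. This yields
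\[
\Theta_1\ge c\sum_{i=1}^n\1\{\eta_s\in A^{y_i}\}.
\]
The indicators are independent and their means are bounded away from zero. Hence $\E\Theta_1\ge cn$ and, by Chebyshev's inequality, $\p(\Theta_1<c'n)\le C/n$ for some $c'>0$. The two assertions follow from \eqref{main} and from \eqref{KR2} with $\ell=1$ and $M=c'n$.
\end{proof}

\end{document}
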